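# Critical density in polysilane and polysilyne formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a rigorous analysis of the rate equations for the irreversible formation of polysilane, hybrid polysilane/polysilyne and polysilyne networks, in infinite volume and with rings of all sizes. Under explicit conditions on the closure rates, ring formation confines the silicon to finite molecules at low density, and fails to do so at high density, for all three materials. For chains of $n$ units that close at a rate $gn^{-\alpha}$ with $\alpha>1$, we prove that a single critical density separates the two regimes. The transition is continuous and lies strictly below its equilibrium counterpart. We determine the critical decay exponents and the tail of the ring size distribution below, at and above the transition.

## I. Introduction

The optical properties of polysilanes and polysilynes depend on how their silicon atoms are connected. Both are made by reductive coupling of chlorosilanes, in which SiR$_2$ units form two Si–Si bonds and SiR units form three. Each new bond either joins two molecules or closes a ring, and the competition between these events decides the structure of the product.

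Vink, Barkema, van Walree and Jenneskens [1] simulated this competition with 1000 monomers. They found rings to be important in all three types of material. Raising the density lowered the fraction of polysilane units in rings from 53% to 16%, and turned polysilyne from many small clusters into a single network. Their runs used at most two densities per material and stopped at 78–92% conversion. They leave open whether a true transition exists, and what the final product of a macroscopic system is.

For reversible bonds, Jacobson and Stockmayer [2] showed that rings can hold only a limited density of material. For irreversible bonds the matter is disputed. Kricheldorf *et al.* [3] argue that no critical concentration exists, whether or not the bonds are reversible; see also the comment by Szymanski [4]. Ercolani and Mencarelli [5] and Suematsu [6] integrated the rate equations numerically, and found the equilibrium ring distribution analytically in the limit of high concentration. The closest work is that of Panoukidou *et al.* [7]. They identified a "runaway" transition, above which some chains escape closure forever, by simulation, experiment and a perturbation expansion of a diffusion-controlled rate equation. For branched systems, a critical dilution below which no gel forms is predicted by approximate gel-point theories [8,9]. We know of no proof of these transitions, and of no determination of the critical behavior.

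In this paper we give such proofs for reaction-controlled kinetics, without truncating the ring sizes or expanding in the closure rate. There are three main results.

1. For all three materials, both the low-density and the high-density regime exist, even if the smallest rings are forbidden.
2. For linear chains with power-law closure rates, there is exactly one critical density, and we find the decay exponents there.
3. Large rings obey the equilibrium law throughout the runaway phase.

The strategy for the second result, two finite-size criteria followed by a differential inequality, is borrowed from percolation theory [10].

## II. Model of polysilane and polysilyne

We start from monomers at total density $\rho$, of which a fraction $x$ is SiR and the rest is SiR$_2$. A cluster $G$ is a connected bond graph with $n$ silicon atoms and $m$ free valences, so that $m\le n+2$. It is *saturated* if $m=0$.

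As in Flory's theory, the solution is well mixed and all free valences are equally reactive. We choose the unit of time such that two valences on different clusters bond at rate $1/(2V)$, where $V\to\infty$ is the volume.

A cluster also forms internal bonds, at a total rate $\kappa_G$ that vanishes for $m\le1$. This rate may depend on the whole bond graph. We always assume
$$\kappa_G\le\Gamma m, \tag{1}$$
which expresses that packing limits the number of partners near a valence. Where stated, we also assume that for some $g_0>0$, $\alpha\ge1$ and $n_0\ge1$,
$$\kappa_G\ge g_0\,m\,(m/n)^{\alpha}\qquad\text{if } m\ge2,\ n\ge n_0. \tag{2}$$
The motivation is that neighboring free valences in a flexible cluster are at most of order $n/m$ bonds apart on average, and that a strand of $d$ bonds closes at a rate of order $d^{-\alpha}$. Gaussian chains have $\alpha=3/2$ [2]. Clusters smaller than $n_0$ need not close at all.

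## III. Reaction dynamics

Let $c_G(t)$ be the number density of clusters $G$. The rate equations give, for a function $f(n,m)$,
$$
\begin{aligned}
\frac{d}{dt}\sum_G f c_G={}&\frac14\sum_{G,G'}mm'\,[f(n+n',m+m'-2)-f(n,m)-f(n',m')]\,c_Gc_{G'}\\
&+\sum_G\kappa_G\,[f(n,m-2)-f(n,m)]\,c_G .
\end{aligned}\tag{3}
$$
The gel time $t_g$ is the first time at which $\sum n^2c_G$ diverges. Before $t_g$ the solution is unique, conserves silicon and has finite moments. This is the standard theory for kernels bounded by a multiple of $nn'$ [11]. The closure terms do not affect it, since they are linear and leave $n$ unchanged.

The density of free valences $A=\sum mc_G$ satisfies $\dot A\le-A^2/2$, so
$$A(t)\le \frac{2}{t+2/A(0)}. \tag{4}$$

For polysilane ($x=0$), every cluster is a chain or a ring. Write $c_n$ and $r_n$ for their densities, and $\gamma_n$ for the closure rate of a chain of $n$ units. Then
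$$\dot c_n=\sum_{i+j=n}c_ic_j-2Nc_n-\gamma_nc_n,\qquad \dot r_n=\gamma_nc_n, \tag{5}$$
where $N=\sum c_n\le\rho/(1+\rho t)$. We use the notation
$$M(t)=\sum_n nc_n,\quad T_a(t)=\sum_{n\ge a}c_n,\quad I_n=\int_0^\infty c_n\,dt,\quad W(a)=\sum_{n\ge a}n\,r_n(\infty).$$
The chain mass $M$ decreases to a limit $M_\infty=\rho-\sum n\gamma_nI_n$. This is the mass that never enters a finite ring, and *runaway* means $M_\infty>0$.

For comparison, suppose that bonds could break at a rate $\beta$. The equilibrium would be $c_n=\beta p^n$ and $r_n=\gamma_np^n/n$ with $p<1$. The Jacobson–Stockmayer critical density in our units is therefore $\sum_n\gamma_n$.

For each $s\ge0$, Eq. (5) is a quadratic differential equation in the Banach space with norm $\sum e^{sn}|c_n|$. Its solution can be continued, and depends smoothly on $\rho$, as long as this norm is bounded. Since $\dot c_n\ge-(2\rho+\sup\gamma)c_n$, a finite norm at time $t$ implies a bounded norm on $[0,t]$. These facts justify the use of exponential moments below.

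The analysis of Eq. (5) rests on three lemmas.

**Lemma 1 (comparison).** *Let $c$ and $c'$ solve Eq. (5) with rates $\gamma$ and $\gamma'\le\gamma$, where $\gamma_n$ is nonincreasing. If $T'_a\ge T_a$ for all $a$ initially, then this holds at all later times.*

*Proof.* We have
$$\dot T_a=\sum_{i,j}[1_{i+j\ge a}-1_{i\ge a}-1_{j\ge a}]\,c_ic_j-\sum_{n\ge a}\gamma_nc_n .$$
Put $D_a=T'_a-T_a$. In the symmetric double sum, $c'_ic'_j-c_ic_j$ may be replaced by $(c'_i-c_i)(c'_j+c_j)$. Using $\gamma'\le\gamma$ and summing the closure term by parts, we get
$$\dot D_a\ge\sum_{j<a}(c_j+c'_j)D_{a-j}+\sum_{n>a}(\gamma_{n-1}-\gamma_n)D_n-(N+N'+\gamma_a)D_a . \tag{6}$$
The off-diagonal coefficients are nonnegative and have bounded sums. Gronwall's inequality for $\sup_a\max(-D_a,0)$ gives $D\ge0$. ∎

It follows that $\sum f_nc'_n\ge\sum f_nc_n$ for every nonnegative, nondecreasing $f$.

**Lemma 2 (criterion for runaway).** *Let $\bar\gamma_n=n^{-1}\sup_{k\ge n}k\gamma_k$. For all integers $a\ge1$ and all $t$,*
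$$M_\infty\ge a\Big[T_a(t)-\sum_{k\ge1}\bar\gamma_{ak}\Big]. \tag{7}$$

*Proof.* First suppose that $h_n=n\gamma_n$ is nonincreasing and that $\sum\gamma_n<\infty$, and start from monomers. Put $p_n=c_n/N$, $P_n=\sum_{k\le n}p_k$ and $d\tau=N\,dt$. Equation (5) gives
$$\frac{dP_n}{d\tau}=\sum_{j<n}p_jP_{n-j}-P_n-\frac1N\sum_{k\le n}\Big(\gamma_k-\sum_j\gamma_jp_j\Big)p_k .$$
The last sum is nonnegative, because $\gamma$ is nonincreasing. Without it, the solution is Flory's distribution $P^0_n=1-(1-e^{-\tau})^n$.

The first sum is the probability that two independent lengths add up to at most $n$. It increases with $P_1,\dots,P_{n-1}$, so induction on $n$ gives $P_n\le P_n^0$. Hence
$$\sum_{k\le n}I_k=\int P_n\,d\tau\le\int_0^\infty P^0_n\,d\tau=\sum_{k\le n}\frac1k .$$
Since $h_n$ decreases to zero, summation by parts yields
$$\rho-M_\infty=\sum_nh_nI_n\le\sum_n\gamma_n . \tag{8}$$
The inequality is strict if $h_1>h_2$, because then $P_1<P_1^0$ for $t>0$.

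In the general case, Lemma 1 shows that from time $t$ on our system dominates one with rates $\bar\gamma$ that starts from a density $T_a(t)$ of chains of length exactly $a$. Apply Eq. (8) to that system, with lengths measured in units of $a$. ∎

The opposite criterion uses $E(s,t)=\sum_n(e^{sn}-1)c_n(t)$. Along any decreasing path $s(t)>0$, Eq. (5) gives
$$\frac{dE}{dt}\le E^2-\sum_n(\gamma_n+|\dot s|\,n)(e^{sn}-1)c_n . \tag{9}$$

**Lemma 3 (criterion for complete cyclization).** *Let $\gamma_n=n^{-\alpha}$. If $E(s_0,t_0)<(s_0/\alpha)^\alpha$ for some $s_0>0$ and $t_0\ge0$, then $M_\infty=0$ and $W(a)$ decays exponentially in $a$.*

*Proof.* Write $E_0=E(s_0,t_0)$. Choose $\sigma<s_0$ with $E_0<(\sigma/\alpha)^\alpha$, and define $t_1$ by $\alpha t_1=(\alpha/\sigma)^\alpha$. For $t=t_0+u$, take
$$s(t)=s_0-\sigma+\sigma(1+u/t_1)^{-1/\alpha}.$$
Minimizing over real $n>0$ gives
$$n^{-\alpha}+|\dot s|\,n\ge(1+\alpha)(|\dot s|/\alpha)^{\alpha/(1+\alpha)}=\frac{1+1/\alpha}{t_1+u}.$$
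With $v=(1+u/t_1)^{-1-1/\alpha}$, Eq. (9) becomes $d(v/E)/du\ge-v$. Therefore $v/E\ge1/E_0-\alpha t_1>0$.

So $E(s_0-\sigma,t)$ tends to zero and is integrable in time. The first fact gives $M_\infty=0$. The second gives $\sum e^{(s_0-\sigma)n}r_n(\infty)<\infty$. ∎

## IV. Results

### A. Polysilane

We begin with arbitrary closure rates. These may vanish for the smallest rings and peak at five- and six-membered rings, as they do for silicon.

**Theorem 1.**

*(a) $M_\infty\ge\rho-\sum_n\bar\gamma_n$. In particular, if $\gamma_n=O(n^{-\alpha})$ with $\alpha>1$, runaway occurs at all sufficiently high densities.*

*(b) If $M_\infty>0$, then $tN(t)\to1$ and $\sum_{k\le n}kI_k\sim n$. If in addition $\gamma_n\sim gn^{-\alpha}$ with $\alpha>1$, then*
$$W(a)\sim\frac{g}{\alpha-1}\,a^{1-\alpha}\qquad(a\to\infty), \tag{10}$$
*independently of $\rho$ and of the rates for small rings.*

*(c) If $\liminf n\gamma_n>0$, then $M_\infty=0$ at every density.*

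*Proof.* Part (a) is Lemma 2 with $a=1$ and $t=0$.

For (b) we use the transform $\psi(s,t)=\sum(1-e^{-sn})c_n$, which is standard for the constant kernel [12]. It obeys
$$-\psi^2+s\dot M\le\partial_t\psi\le-\psi^2 .$$
For $t\ge t_0$, therefore,
$$0\le\big[t-t_0+1/\psi(s,t_0)\big]^{-1}-\psi(s,t)\le s\,[M(t_0)-M_\infty].$$
Replace $s$ by $\lambda s$ and set $t=u/s$. Letting first $s\to0$ and then $t_0\to\infty$ gives
$$s^{-1}\psi(\lambda s,u/s)\to\frac{\lambda M_\infty}{1+\lambda M_\infty u}. \tag{11}$$
Since $\psi\le N\le1/t$ and $\lambda$ is arbitrary, $tN\to1$. The left side of Eq. (11) is concave in $\lambda$, so its derivative converges too:
$$\sum_nne^{-sn}c_n(u/s)\to\frac{M_\infty}{(1+M_\infty u)^2}. \tag{12}$$

To integrate Eq. (12) over $u$, we need a dominating function. The left side is always at most $\rho$. For large $u$, consider
$$Y=\sum_n e^{-sn/2}c_n=N-\psi(s/2,t),$$
which satisfies $\dot Y\le Y^2-2NY$. By Eq. (11), we can fix $u_0$ such that, for all small $s$, we have $tY<1/4$ at $t=u_0/s$ and $tN\ge7/8$ from then on. Then $y=tY$ obeys $t\dot y\le y(y-3/4)\le-y/2$. Since $ne^{-sn/2}\le1/s$, the left side of Eq. (12) is at most $Y/s\le u_0^{1/2}u^{-3/2}$ for $u\ge u_0$.

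Dominated convergence now gives $s\sum nI_ne^{-sn}\to1$. The Hardy–Littlewood theorem [13] states that $a_n\ge0$ and $\sum a_ne^{-sn}\sim1/s$ imply $\sum_{k\le n}a_k\sim n$. We apply it with $a_n=nI_n$. Equation (10) follows from $W(a)=\sum_{n\ge a}\gamma_n\,nI_n$ by partial summation.

In case (c), runaway would make this last sum infinite, whereas it is at most $\rho$. ∎

For a pure power law, the two regimes meet at a single point. We write $f\asymp h$ if $f/h$ lies between two positive constants.

**Theorem 2.** *Let $\gamma_n=gn^{-\alpha}$ with $\alpha>1$. There is a critical density $\rho_c$, with*
$$g\max_{s>0}\frac{(s/\alpha)^\alpha}{e^s-1}\le\rho_c<g\,\zeta(\alpha),$$
*where $\zeta$ is the Riemann zeta function, such that the following holds.*

*(a) For $\rho<\rho_c$, $M_\infty=0$ and $W(a)$ decays exponentially.*

*(b) For $\rho=\rho_c$, $M_\infty=0$, and for large $t$ and $a$,*
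$$M(t)\asymp t^{-(1-1/\alpha)},\qquad N(t)\asymp t^{-1},\qquad W(a)\asymp a^{1-\alpha}.$$

*(c) For $\rho>\rho_c$, $M_\infty>0$ and Eq. (10) holds. Moreover, $M_\infty$ is nondecreasing in $\rho$ and tends to zero as $\rho\downarrow\rho_c$.*

*Proof.* Rescaling densities and time, we set $g=1$. Put $\theta=1+t$ and $\ell=\theta^{1/\alpha}$. The letters $b$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line.

*Step 1: two open phases.* The densities for which the condition of Lemma 3 holds form an open set. By Lemma 1, this set is an interval $(0,\rho_-)$. Taking $t_0=0$ gives the stated lower bound for $\rho_-$.

By Lemma 2, runaway occurs if $T_a(t)>\zeta(\alpha)a^{-\alpha}$ for some $a$ and $t$. If this never happens, then
$$M=\sum_aT_a\le\sum_a\min\big(N,\zeta(\alpha)a^{-\alpha}\big)\le CN^{1-1/\alpha}\to0 .$$
The runaway densities therefore also form an open set. By Lemma 1 it is an interval $(\rho_+,\infty)$, and $\rho_+\ge\rho_-$. The strict form of Eq. (8) gives $\rho_+<\zeta(\alpha)$.

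On $J=[\rho_-,\rho_+]$ both criteria fail. Hence, for all $a$, $s$ and $t$,
$$T_a\le Ca^{-\alpha},\quad N\le C/\theta,\quad M\le C\ell/\theta,\quad E(s,t)\ge(s/\alpha)^\alpha. \tag{13}$$

*Step 2: scaling on $J$.* We show that there is an $\eta>0$, and for each $L>0$ a constant $b_L>0$, such that uniformly on $J$
$$E(\eta/\ell,t)\le1/\theta,\qquad M\asymp\ell/\theta,\qquad N\asymp1/\theta, \tag{14}$$
$$T_{L\ell}(t)\ge b_L/\theta\qquad(t\ge1). \tag{15}$$

Take $s=\eta/\ell$ in Eq. (9), so that $|\dot s|=s/(\alpha\theta)$. The terms with $sn\le4\alpha$ contribute at most $e^{4\alpha}sM\le C\eta/\theta$ to $E$. The other terms are damped at a rate of at least $4/\theta$. Thus $y=\theta E$ satisfies
$$\theta\dot y\le y^2-3y+C\eta .$$
For small $\eta$, $y$ starts below 1 and cannot reach 1. This proves the first bound in Eq. (14), and we now fix $\eta$.

The inequality $(e^{z/2}-1)^2\le\frac z4(e^z-1)$ and the Cauchy–Schwarz inequality give
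$$E(s/2,t)^2\le\tfrac14\,sM\,E(s,t).$$
With $s=\eta/\ell$ and the last bound of Eq. (13), this yields $M\ge b\ell/\theta$.

We also have $\sum n^2c_n\le2E/s^2\le C\ell^2/\theta$. For a small fixed $\epsilon$, the chains shorter than $\epsilon\ell$ carry a mass of at most $\epsilon\ell N\le M/2$. By Cauchy–Schwarz again,
$$N\ge T_{\epsilon\ell}\ge\frac{(M/2)^2}{\sum n^2c_n}\ge\frac b\theta .$$
This completes the proof of Eq. (14).

For Eq. (15), put $k=\lceil\epsilon\,\ell(t/2)\rceil$ and $\nu=T_k(t/2)\asymp1/\theta$. From time $t/2$ on, our system dominates one that starts from a density $\nu$ of chains of length $k$ and has rates $\max(\gamma_n,\gamma_k)$. In that system all chains close at the same rate $\gamma_k$. At time $t$, its density of chains of length $jk$ is
$$e^{-\gamma_kt/2}\,\frac{\nu(\nu v)^{j-1}}{(1+\nu v)^{j+1}},\qquad v=\frac{1-e^{-\gamma_kt/2}}{\gamma_k}.$$
For $t\ge1$ we have $k\ge b\ell$, $\gamma_kt\le C$ and $\nu v\asymp1$. So $T_{jk}(t)\ge b^j/\theta$, which gives Eq. (15).

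*Step 3: $J$ is a single point.* Fix a large integer $a$ and let $F(\rho)=\max_tT_a(t)$. By Eqs. (13) and (15), $F\asymp a^{-\alpha}$ on $J$. We show that $F$ grows too fast with $\rho$ for this to hold on an interval.

Let the maximum be attained at $t_*$, so that $\dot T_a(t_*)=0$. Equation (14) gives $F\le\ell_*^{-\alpha}/(e^{\eta a/\ell_*}-1)$, where $\ell_*=\ell(t_*)$. Hence $\ell_*\ge ba$.

For $t\le t_*$, define the response $\phi_n(t)=\partial T_a(t_*)/\partial c_n(t)$. It solves the adjoint of the linearized rate equation:
$$-\dot\phi_n=2\sum_jc_j(\phi_{n+j}-\phi_n-\phi_j)-\gamma_n\phi_n,\qquad\phi_n(t_*)=1_{n\ge a}. \tag{16}$$
The tails of a linearized perturbation obey Eq. (6) with equality and with $c'=c$. Adding a chain, or lengthening one, therefore cannot decrease $T_a(t_*)$. So $\phi_n$ is nonnegative and nondecreasing in $n$.

Dropping the nonpositive terms $-\phi_j$ and $-\gamma_n\phi_n$ from Eq. (16) gives
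$$\phi_n(t)\le\langle\phi_{n+X}(t')\rangle\qquad(t\le t'\le t_*). \tag{17}$$
Here $X$ is the displacement during $[t,t']$ of a Poisson process that makes jumps of size $j$ at rate $2c_j$. In particular, $\phi_n\le1$.

Since $\dot c$ solves the linearized equation, $\sum\phi_n\dot c_n$ is constant in time. Its value is $\dot T_a(t_*)=0$, so
$$\sum_{i,j}(\phi_{i+j}-\phi_i-\phi_j)c_ic_j=\sum_n\gamma_n\phi_nc_n .$$
With Eq. (16), this shows that $Q=\sum\phi_nc_n$ obeys $\dot Q=-\sum\gamma_n\phi_nc_n$. Therefore
$$B:=\rho\,\partial_\rho T_a(t_*)=Q(0)=F+\int_0^{t_*}\sum_n\gamma_n\phi_nc_n\,dt,\qquad F\le Q(t)\le B. \tag{18}$$

Next we claim that
$$\phi_n(t)\le CB\,(n+\ell(t))^\alpha\qquad(1\le t\le t_*). \tag{19}$$
Let $\Phi$ be the supremum of $\phi_n(t)/(n+\ell(t))^\alpha$ over this range. It is finite because $\phi_n\le1$. Given $n$ and $t$, put $\lambda=n+\ell(t)$ and define $t'$ by $\ell(t')=\lambda$.

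If $t'>t_*$, then $\lambda\ge ba$, and $\phi_n(t)\le1\le CFa^\alpha\le CB\lambda^\alpha$.

If $t'\le t_*$, we use Eq. (17). By Eq. (14) and the convexity of $E$ in $s$,
$$\ln\langle e^{\eta X/\lambda}\rangle=2\int_t^{t'}E(\eta/\lambda,u)\,du\le\frac2\lambda\int_t^{t'}\frac{\ell(u)}{1+u}\,du\le2\alpha .$$
We can thus fix $L$, depending only on $\alpha$, such that $\langle(2+X/\lambda)^\alpha1_{X>L\lambda}\rangle\le1/2$. On the event $X>L\lambda$, we use $\phi_{n+X}(t')\le\Phi(2\lambda+X)^\alpha$. On the event $X\le L\lambda$, monotonicity of $\phi$ and Eq. (15) give
$$\phi_{n+X}(t')\le\frac{Q(t')}{T_{(L+1)\lambda}(t')}\le\frac{B\lambda^\alpha}{b_{L+1}} .$$
In both cases for $t'$, we obtain $\phi_n(t)/\lambda^\alpha\le CB+\Phi/2$. Taking the supremum proves Eq. (19).

Now fix $\Lambda>1$ and suppose that $B\le\Lambda F$. For $1\le t\le t_*$, Eqs. (14) and (19) give
$$\sum_{n>K\ell}\phi_nc_n\le C\Lambda F\,\sup_{z>K}\frac{(1+z)^\alpha}{e^{\eta z}-1}\le\frac F2,$$
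for a large $K$ that depends only on $\Lambda$ and $\alpha$. Since $Q\ge F$, the chains with $n\le K\ell$ contribute at least $F/2$ to $Q$. Their closure rates are at least $K^{-\alpha}/\theta$. Equation (18) then gives
$$\Lambda\ge B/F\ge\tfrac12K^{-\alpha}\ln(\ell_*^\alpha/2).$$
This is impossible for large $a$, because $\ell_*\ge ba$.

Thus, for large $a$, we have $B>\Lambda F$ throughout $J$. The function $F$ is nondecreasing in $\rho$, and its lower right derivative is at least $B/\rho$. Hence
$$F(\rho_+)/F(\rho_-)\ge(\rho_+/\rho_-)^\Lambda .$$
The left side is bounded independently of $a$, and $\Lambda$ is arbitrary. So $\rho_-=\rho_+$, and we call this value $\rho_c$.

*Step 4: the three regimes.* Part (a) is Lemma 3. In part (b), the laws for $M$ and $N$ are Eq. (14).

To bound $W$ from above, split at $t=a^\alpha$. Before that time, rings of size at least $a$ gain mass at a rate of at most $a^{1-\alpha}T_a\le Ca^{1-2\alpha}$. Afterwards they gain at most $M(a^\alpha)\le Ca^{1-\alpha}$ in total. So $W(a)\le Ca^{1-\alpha}$.

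For the lower bound, note that all of $M(t)$ eventually enters rings, and that at most $N(t)$ further rings can form. Thus
$$W(a)\ge M(t)-aN(t)\ge(b\ell-Ca)/\theta .$$
Taking $\ell$ to be a large fixed multiple of $a$ gives $W(a)\ge ba^{1-\alpha}$.

In part (c), Eq. (10) comes from Theorem 1, and monotonicity from Lemma 1. Finally, $M_\infty=\inf_tM(t)$ is upper semicontinuous in $\rho$ and vanishes at $\rho_c$. It therefore tends to zero as $\rho\downarrow\rho_c$. ∎

For Gaussian chains, the theorem gives $0.31g<\rho_c<2.62g$. At $\rho_c$ the chain mass decays as $t^{-1/3}$ and the mean chain length grows as $t^{2/3}$. Above $\rho_c$ the mean chain length grows in proportion to $t$.

### B. Polysilyne

With SiR units present, clusters can gain valences as they grow. Moreover, small clusters and clusters with a single free valence stay reactive for arbitrarily long times. Dilution nevertheless prevents a network from ever forming. The next result holds for pure polysilyne and for every other value of $x$, including $x=0$.

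**Theorem 3.** *Assume condition (2). There is a $\rho_0>0$, depending only on $g_0$, $\alpha$ and $n_0$, such that for $\rho<\rho_0$ no gel forms at any time. The weight-average cluster size is bounded uniformly in time, and as $t\to\infty$ all silicon ends up in finite saturated clusters.*

*Proof.* We first discard, on formation, all clusters above a cutoff size. This gives a finite system of equations that still satisfies Eq. (4). The bounds below do not depend on the cutoff, so they pass to the solution of Eq. (3).

In this proof, put $\theta=t+\theta_0$ with $\theta_0=2/A(0)\ge2/(3\rho)$. We take $\rho$ small enough that $\theta_0\ge1$. Define
$$\delta=\frac1{4\alpha},\qquad s=\theta^{-\delta},\qquad w=m\,2^me^{sn},\qquad y=\theta\sum_Gwc_G .$$
The gain term for a pair of clusters in Eq. (3) equals $\frac1{16}(m+m'-2)ww'c_Gc_{G'}$. An internal bond reduces $w$ by at least a factor of four. Dropping the loss terms for merging clusters, we find
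$$\theta\dot y\le y+\theta\sum_Gwc_G\Big[\tfrac18(m-1)y-\tfrac34\theta\kappa_G-\delta sn\Big]. \tag{20}$$
Set
$$C_1=n_02^{n_0-1}e^{n_0},\quad D=C_1+2,\quad C_2=2^{n_0+2}e^{n_0}+4e^{D/\delta},\quad K=DC_2+16e .$$
Initially $y\le16e<K$. As long as $y\le K$, we treat three classes of unsaturated clusters separately, using $\theta A\le2$.

1. *Clusters with $n<n_0$.* Here $m\le n_0+1$. They contribute at most $C_1y$ to the second term on the right of Eq. (20), and at most $2^{n_0+2}e^{n_0}$ to $y$.

2. *Clusters with $n\ge n_0$ and $m=1$.* If $sn\ge D/\delta$, the bracket is at most $-D$. The remaining ones have a nonpositive bracket and contribute at most $4e^{D/\delta}$ to $y$.

3. *Clusters with $n\ge n_0$ and $m\ge2$.* If $n/m\ge\theta^{2\delta}$, then $\delta sn\ge\delta m\theta^\delta$. Otherwise condition (2) gives $\theta\kappa_G\ge g_0m\theta^{1/2}$. Choose $\rho_0$ so small that both $\delta\theta_0^\delta$ and $\frac34g_0\theta_0^{1/2}$ exceed $K/8+D$. The bracket is then at most $-D$.

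Adding these contributions gives
$$\theta\dot y\le(1+C_1)y-D(y-C_2)=DC_2-y .$$
So $y$ never reaches $K$. Since $e^{sn}\ge sn$, it follows that
$$\sum_Gmn\,c_G\le K\theta^{\delta-1}.$$
The mass in unsaturated clusters therefore tends to zero. Also, by Eq. (3),
$$\frac d{dt}\sum_Gn^2c_G\le\frac12\Big(\sum_Gmn\,c_G\Big)^2\le\tfrac12K^2\theta^{2\delta-2}.$$
This is integrable in time, because $\delta\le1/4$. Saturated clusters never react, so their densities increase to limits, and these limits carry the entire mass $\rho$. ∎

### C. Hybrid silane/silyne networks

At high density, any nonzero fraction of branching points produces a gel. The sufficient condition involves only the density of SiR units.

**Theorem 4.** *If $x\rho>32\Gamma/9$, then $t_g<\infty$. This includes pure polysilyne, $x=1$.*

*Proof.* Put $Z=\sum m(m-2)c_G$, so that $Z(0)=3x\rho$. Equation (3) gives
$$\dot Z=\tfrac12Z^2-4\sum_{m\ge2}(m-2)\kappa_Gc_G\ge\tfrac12Z^2-4\Gamma(Z+A_1),$$
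where $A_1$ is the density of clusters with $m=1$.

No reaction increases the number of clusters with odd $m$. Hence $A_1\le x\rho=Z(0)/3$. As long as $Z\ge Z(0)$, we therefore have
$$\dot Z\ge\tfrac12Z\,(Z-32\Gamma/3).$$
Since $Z(0)>32\Gamma/3$, this forces divergence in a finite time. As $Z\le9\sum n^2c_G$, the gel time is finite. ∎

## V. Discussion and Conclusion

The simulations of Ref. [1] showed a trend with density in samples of 1000 monomers. In the rate equations, this trend becomes a change of phase. Consider polysilane with $\gamma_n\sim gn^{-\alpha}$, $\alpha>1$, and arbitrary rates for small rings. The final product consists entirely of finite rings at low density (Theorem 3), while a positive fraction escapes into unbounded chains at high density (Theorem 1). Under conditions (1) and (2), polysilyne and the hybrids likewise give finite saturated molecules at low density and a network at high density (Theorems 3 and 4).

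For power-law closure rates, Theorem 2 establishes a runaway transition of the kind proposed in Ref. [7], and goes beyond its existence. The threshold is unique, no intermediate phase occurs, the onset is continuous, and the critical decay exponents are exact. The threshold is strictly smaller than the Jacobson–Stockmayer density $g\zeta(\alpha)$. There is thus a range of densities in which the equilibrium product at complete conversion consists only of finite rings, while the irreversible reaction produces unbounded chains.

Equation (10) has the same exponent and the same amplitude as the equilibrium law $r_n=\gamma_n/n$. That law was obtained for irreversible reactions in the limit of high concentration [5,6]. For large rings, in cumulative form, it holds at every density in the runaway phase.

Complete cyclization at every density, as advocated in Ref. [3], does hold when $\gamma_n$ decays no faster than $1/n$. It fails for $\alpha>1$, if the volume is sent to infinity before the time. In a finite vessel the last chain can of course still close.

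The limits of these results are as follows.

- They concern well-mixed, reaction-controlled kinetics. They do not cover the spatial Monte Carlo dynamics of Ref. [1] or the size-dependent coupling rates of Ref. [7].
- Uniqueness of the threshold is proved only for linear chains with power-law rates. With forbidden small rings or with branching, we have established both regimes but not a single boundary between them.
- Condition (2) excludes large clusters whose free valences can never meet, which may occur in rigid silicon cages.

In summary, we have proved that the density decides whether ring formation arrests the growth of polysilanes, polysilynes and their hybrids, and we have characterized the transition for linear chains with power-law closure rates. The exact value of $\rho_c$, and the exponent with which $M_\infty$ vanishes there, remain open.
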